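\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\adj}{\operatorname{adj}}

\title{The Optimal Bound on the Smallest Eigenvalue of Distance-Regular Graphs of Large Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}
\begin{abstract}
Consider a distance-regular graph of diameter $D\ge3$ with eigenvalues
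$\theta_0>\cdots>\theta_D$, and write $b=b_1/(\theta_1+1)$.
Hong, Hu and Lv showed that $-\theta_D<(b+1)^{D-1}$.
We prove the optimal bound
$-\theta_D\le 1+b+\cdots+b^{D-1}$
whenever $D$ exceeds an absolute constant and $b\ge1+D^{-1/4}$.
Equality characterizes the graphs with classical parameters $(D,b,\alpha,\beta)$.
Neither hypothesis can be omitted, but for all $D$ and $b$ the bound holds
up to an additive term $(D-1)(b+1)$, and also up to a factor $3$.
We also prove the conjecture of Lv and Koolen that the parameter $\tau_i$
of a geometric distance-regular graph is bounded in terms of $i$ and $b$.
The main proof studies the Markov chain on the spectrum defined by the
Krein parameters.
\end{abstract}

\section{Introduction}

Throughout, $\Gamma$ is a distance-regular graph of diameter $D\ge3$,
with intersection numbers $a_i,b_i,c_i$ and eigenvalues
$k=\theta_0>\theta_1>\cdots>\theta_D$. We write
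\[
 b\coloneqq\frac{b_1}{\theta_1+1},\qquad
 [i]_t\coloneqq1+t+\cdots+t^{i-1},\qquad [i]\coloneqq[i]_b .
\]
If $\Gamma$ has classical parameters with positive base, then that base
is $b$ and $-\theta_D=[D]$; see \cite[Corollary~8.4.2]{BCN}.
Motivated by this, Lv and Koolen \cite[Problem~1]{LK} asked for an
upper bound on $-\theta_D$ in terms of $D$ and $b$.

Hong, Hu and Lv \cite[Theorem~1.1]{HHL} found the first such bound.
Using a theorem of Micchelli and Willoughby \cite{MW}, they proved that
the standard sequence $(u_i)$ of $\theta_1$ satisfies
\begin{equation}\label{eq:HHL}
 -\theta_D\le K\coloneqq\prod_{i=2}^D\frac{1-u_i}{u_1-u_i},
\end{equation}
with equality exactly when $\Gamma$ is $Q$-polynomial with respect to
the primitive idempotent $E_1$ of $\theta_1$. They deduced that
$-\theta_D<(b+1)^{D-1}$, and that
\begin{equation}\label{eq:HHL2}
 -\theta_D\le b^{D-1}+b^{D-2}+\tfrac{27}{2}(D-2)b^{D-3}
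\end{equation}
for $D\ge4$ and $b\ge\max\{8,\sqrt{12(D-2)}\}$.
For fixed $b$, the ratio of $(b+1)^{D-1}$ to $[D]$ grows exponentially
with $D$. Our main theorem shows that the true bound is $[D]$ and
determines the extremal graphs.

\begin{theorem}\label{thm:main}
There is an absolute constant $D_0$ with the following property.
If $\Gamma$ is a distance-regular graph with $D\ge D_0$ and
$b\ge1+D^{-1/4}$, then
\[
 -\theta_D\le1+b+\cdots+b^{D-1}.
\]
Equality holds if and only if $\Gamma$ has classical parameters
$(D,b,\alpha,\beta)$ for some $\alpha$ and $\beta$.
\end{theorem}

Without restrictions on $D$ and $b$, only a little is lost.

\begin{theorem}\label{thm:all}
Every distance-regular graph of diameter $D\ge3$ satisfies
\[
 -\theta_D<[D]+(D-1)(b+1)\qquad\text{and}\qquad-\theta_D<3[D].
\]
\end{theorem}

The graph $\Gamma$ is \emph{geometric} if its edges are partitioned by a
family of Delsarte cliques, that is, cliques of size $1-k/\theta_D$.
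For vertices $v,y$ at distance $i$, let $\tau_i$ count the cliques of the
family that contain $y$ and a vertex at distance $i-1$ from $v$.
Then $\tau_i\le\tau_D=-\theta_D$. As a generalization of their problem,
Lv and Koolen \cite[Conjecture~4]{LK} conjectured that $\tau_i$ is
bounded in terms of $i$ and $b$. This was left open in \cite{HHL},
and we confirm it.

\begin{theorem}\label{thm:tau}
If $\Gamma$ is geometric, then $\tau_i\le32\,i^2\max\{1,b\}^{2i}$
for $1\le i\le D$.
\end{theorem}

\begin{remark}
\begin{enumerate}[label=(\roman*)]
\item The constant $D_0$ does not depend on $b$. Grassmann graphs attain
the bound of Theorem~\ref{thm:main} for every $D$ and every prime power $b$.
\item The bound $-\theta_D\le[D]$ can fail for $D=3$ with $b$ arbitrarily
large, and for arbitrarily large $D$ with $b>1+1/D$; see Section~4.
We have not computed $D_0$, and we do not know whether $D_0=4$ is admissible.
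\item Theorem~\ref{thm:all} improves \eqref{eq:HHL2} throughout its range.
For $b=1$ it replaces $2^{D-1}$ by $3D-2$.
\end{enumerate}
\end{remark}

To prove Theorem~\ref{thm:main}, we assume $-\theta_D\ge[D]$.
Then \eqref{eq:HHL} is almost an equality. We turn the path expansion
used in \cite[Lemma~3.2]{HHL} into a stability statement: the graph of
nonzero Krein parameters $q_{1j}^h$ is a path together with edges of very
small weight. These edges are excluded by the absolute bound when $k$ is
large, and by the absolute bound together with the integrality of the
intersection numbers when $k$ is small. So $\Gamma$ is $Q$-polynomial,
and a last arithmetic argument gives classical parameters.

Section~2 sets up the Markov chain. The three theorems are proved in
Section~3, and Section~4 shows why the hypotheses are needed.

\section{Preliminaries}

Standard facts used without comment can be found in \cite{BCN}.
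Put $r\coloneqq-\theta_D\le k$. Let $n$ be the number of vertices and $k_i$
the number at distance $i$ from a given one. The $b_i$ are nonincreasing
and the $c_i$ nondecreasing, so $k_i/k_{i-1}=b_{i-1}/c_i$ is nonincreasing.
Let $\Theta$ be the set of eigenvalues, let $m(x)$ be the multiplicity of
$x\in\Theta$, and put $m_1\coloneqq m(\theta_1)$ and $\pi(x)\coloneqq m(x)/n$.

The polynomials $u_i(x)$, of degree $i$, are defined by $u_0(x)=1$ and
\begin{equation}\label{eq:rec}
 c_iu_{i-1}(x)+a_iu_i(x)+b_iu_{i+1}(x)=xu_i(x).
\end{equation}
On $\Theta$ this also holds for $i=D$, and $|u_i(x)|\le1$.
The polynomials $p_i(x)\coloneqq\sqrt{k_i}\,u_i(x)$, $0\le i\le D$, form an
orthonormal basis of $\R^\Theta$ for
$\langle f,g\rangle=\sum_x\pi(x)f(x)g(x)$. In this basis, the operator $X$
of multiplication by $x$ is tridiagonal, with $X_{ii}=a_i$ and
$X_{i-1,i}=X_{i,i-1}=\sqrt{b_{i-1}c_i}$.

The Lagrange polynomial of $y\in\Theta$ is $\pi(y)\sum_ip_i(y)p_i(x)$.
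Compare its leading coefficient with that for $y=k$, and use $|u_D(y)|\le1$.
This gives
\begin{equation}\label{eq:mult}
 m(y)\ge\prod_{z\in\Theta\setminus\{k,y\}}\frac{k-z}{|y-z|}.
\end{equation}

Write $u_i\coloneqq u_i(\theta_1)$. Then $u_1=\theta_1/k>0>u_D$, and the
sequence is strictly decreasing \cite[Lemma~2.1]{HHL}. Put
\[
 d_i\coloneqq u_{i-1}-u_i,\qquad s_i\coloneqq\frac{1-u_i}{1-u_1},\qquad
 \gamma\coloneqq1-bu_1=\frac{a_1+b+1}{k}\in(0,1).
\]
From \eqref{eq:rec} we get $d_1=bd_2$, hence $s_2=1+1/b$, and for $1\le i<D$,
\begin{align}
 k(u_1u_i-u_{i+1})&=c_i(d_i+d_{i+1})+a_id_{i+1},\label{eq:rec1}\\
 b_id_{i+1}&=c_id_i+(k-\theta_1)u_i.\label{eq:rec2}
\end{align}

Define a matrix $P$ on $\Theta$ in terms of the Krein parameters by
$P(\theta_j,\theta_h)\coloneqq q_{1j}^h\,m(\theta_h)/(m_1m(\theta_j))$.
It is nonnegative, and the definition of $q_{1j}^h$ says that
\begin{equation}\label{eq:P}
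 \sum_yP(x,y)u_i(y)=u_i\,u_i(x)\qquad(x\in\Theta,\ 0\le i\le D).
\end{equation}
So $P$ is stochastic, $Pp_i=u_ip_i$, and $\mu(x,y)\coloneqq\pi(x)P(x,y)$ is
symmetric. For $l\le D$, the function $x\mapsto\sum_yP(x,y)y^l$ is a
polynomial of degree at most $l$, and its coefficient of $x^l$ is $u_l$.

Let $G$ be the graph on $\Theta$ that joins distinct $x,y$ when
$\mu(x,y)>0$. It is connected because $1$ is a simple eigenvalue of $P$,
and $P(k,\theta_1)=1$. Thus $\Gamma$ is $Q$-polynomial with respect to $E_1$
exactly when $G$ is a path. Since the rank of an entrywise product is at
most the product of the ranks, we have the absolute bound
\begin{equation}\label{eq:abs}
 m(y)\le m_1m(x)\qquad\text{for every edge $xy$ of $G$}.
\end{equation}

The inequality in the next lemma is a form of the fundamental bound of
Juri\v si\'c, Koolen and Terwilliger \cite[Theorem~6.2]{JKT}.

\begin{lemma}\label{lem:var}
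For $x\in\Theta$ we have $\sum_yP(x,y)y=u_1x$ and
\[
 V(x)\coloneqq\sum_yP(x,y)(y-u_1x)^2
 =(1-u_2)(k-x)\Bigl(1+\frac{\gamma x}{b+1}\Bigr).
\]
In particular, $\gamma r\le b+1$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:P} to $y=ku_1(y)$ and $y^2=kb_1u_2(y)+a_1y+k$.
This gives the mean, and $V(x)=(u_2-u_1^2)x^2+a_1d_2x+k(1-u_2)$.
Now $V(k)=0$, $u_1^2-u_2=\gamma d_2$ and $1-u_2=(b+1)d_2$, which yields the
factorization. Finally, $V(-r)\ge0$.
\end{proof}

Give each spanning tree of $G$ the weight $\prod_e\mu(e)$, taken over its
edges. Let $\varepsilon$ be the proportion of the total weight carried by
trees that are not Hamiltonian paths from $k$ to $-r$.

\begin{lemma}\label{lem:tree}
We have $1-r/K\ge(1-u_1)\varepsilon/2$.
\end{lemma}

\begin{proof}
For a path $p$ from $k$ to $-r$ in $G$, let $P_p$ be the product of the
entries of $P$ along $p$. Let $\chi_p$ be the characteristic polynomial of
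the principal submatrix of $P$ on the vertices outside $p$.
The path expansion of a cofactor (see the proof of \cite[Lemma~3.2]{HHL}) is
\[
 \adj(zI-P)(k,-r)=\sum_pP_p\,\chi_p(z).
\]
At $z=u_i$ the left side is $\pi(-r)p_i(k)p_i(-r)\prod_{j\ne i}(u_i-u_j)$.
Taking $i=1$ and $i=0$ gives
\[
 \frac rK=\frac{\sum_pP_p\,\chi_p(u_1)}{\sum_pP_p\,\chi_p(1)}.
\]
By the matrix-tree theorem, $P_p\,\chi_p(1)\prod_{x\ne-r}\pi(x)$ is the total
weight of the spanning trees containing $p$. If $p$ is Hamiltonian, then
$\chi_p=1$. Otherwise the roots of $\chi_p$ lie in $[-1,1)$, and by
interlacing at most one exceeds $u_1$. If one does, then $\chi_p(u_1)\le0$.
If none does, then each root $\zeta$ satisfies
$0\le(u_1-\zeta)/(1-\zeta)\le(1+u_1)/2$. In both cases
$\chi_p(u_1)\le\frac{1+u_1}2\chi_p(1)$, and the lemma follows.
\end{proof}

The following form is a spectral version of the expression in Terwilliger's
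inequality for the $Q$-polynomial property \cite{Ter}. For $f\in\R^\Theta$ put
\begin{equation}\label{eq:Qdef}
 \cQ(f)\coloneqq\min_{g\in\R^\Theta}\frac1{2(1-u_1)}
 \sum_{x,y}\mu(x,y)\bigl(f(x)y-xf(y)-g(x)+g(y)\bigr)^2 .
\end{equation}
This is a positive semidefinite quadratic form, and it vanishes if $G$ is a
path. We write $\cQ(\cdot,\cdot)$ for its bilinear form.

\begin{lemma}\label{lem:Q}
Put $\phi_j(i,l)\coloneqq s_j-s_2-(s_i-1)(s_l-1)/s_j$. For $2\le i,l\le D$,
\[
 \cQ(p_i,p_l)=s_2k\,\delta_{il}+\frac{a_1}bX_{il}
 +\sum_{j\ge1}X_{ij}X_{jl}\,\phi_j(i,l).
\]
For $f=p_2$, the minimum in \eqref{eq:Qdef} is attained by a polynomial $g$
of degree three.
\end{lemma}

\begin{proof}
Let $\Sigma\coloneqq(I-P)/(1-u_1)$, so that $\Sigma p_i=s_ip_i$.
On expanding the square, the expression to be minimized becomes
\[
 \langle Xf,\Sigma Xf\rangle-\langle f^2,\Sigma x^2\rangle
 -2\langle g,X(\Sigma-I)f\rangle+\langle g,\Sigma g\rangle ,
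\]
where $\Sigma x^2=s_2x^2-a_1x/b-s_2k$. The function $X(\Sigma-I)f$ is
orthogonal to the constants, so the minimum is attained when
$\Sigma g=X(\Sigma-I)f$. Both assertions follow by writing this in the
basis $(p_i)$.
\end{proof}

We also need two known facts. The first is part of Leonard's theorem
\cite[Theorem~8.1.2]{BCN}. For the second, see \cite[Theorem~8.4.1]{BCN}
and \cite[Theorem~4.2]{Ter}.

\begin{lemma}\label{lem:known}
Suppose that $\Gamma$ is $Q$-polynomial with respect to $E_1$.
Then there is a real $\kappa$ with $d_{i-1}+d_{i+1}=\kappa d_i$ for $2\le i<D$.
If $d_i=b^{1-i}d_1$ for all $i$, then $\Gamma$ has classical parameters
$(D,b,\alpha,\beta)$.
\end{lemma}

\section{Proof of the main results}

We begin with the bounds that hold for all graphs.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By \eqref{eq:rec1} we have $u_{i+1}<u_1u_i$ for $1\le i<D$.
Hence $u_i<u_1^i$ for $i\ge2$. The function
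$\varphi(u)\coloneqq(1-u)/(u_1-u)$ is increasing for $u<u_1$, so
\eqref{eq:HHL} and $1/u_1=b/(1-\gamma)$ give
\begin{equation}\label{eq:sandwich}
 r\le K<\prod_{i=2}^D\varphi(u_1^i)=[D]_{1/u_1}\le(1-\gamma)^{1-D}[D].
\end{equation}
By Bernoulli's inequality and Lemma~\ref{lem:var},
$[D]>r-(D-1)\gamma r\ge r-(D-1)(b+1)$.

Suppose that $r\ge3[D]$. Then $(1-\gamma)^D<1/3$ by \eqref{eq:sandwich}.
We have $[D]\ge\frac{b+1}2[D]_{1-\gamma}$: for $b\le1$ this holds because
$b>1-\gamma$, and for $b\ge1$ because $[D]\ge D(b+1)/2$. Thus
$\gamma r\ge\frac32(b+1)\bigl(1-(1-\gamma)^D\bigr)>b+1$,
contrary to Lemma~\ref{lem:var}.
\end{proof}

From here until the end of the proof of Theorem~\ref{thm:main}, we assume that
\[
 b\ge1+D^{-1/4},\qquad r\ge[D],\qquad\text{$D$ is sufficiently large}.
\]
The aim is to show that $\Gamma$ has classical parameters with base $b$.
Put
\[
 \nu\coloneqq D^{1/4}\log D,\qquad H\coloneqq\lfloor D^{1/3}\rfloor,\qquad
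 w\coloneqq\lfloor D^{2/5}\rfloor .
\]
Then $\nu=o(H)$, $H=o(w)$ and $w^2=o(D)$.
All implied constants are absolute, and $Y\preceq Z$ means
$|Y|\le b^{O(\nu)}Z$. Since $D\le b^{2\nu}$, each of $b$, $D$, $b/(b-1)$ and
$1/(1-u_1)$ is $\preceq1$. By Theorem~\ref{thm:all}, $r=b^{D+O(\nu)}$.
Finally, let $N\coloneqq\lceil C\nu\rceil$, where the absolute constant $C$
is large enough for the next lemma and for $b^N\ge b^2D^4$.

\begin{lemma}\label{lem:u}
We have $1-r/K\preceq b^{-D}$, and for all $i$, $u_i\le b^{-i}$ and
$u_i-b^{-i}\preceq b^{-D}$. For $i\le D-N$,
\[
 u_i\ge b^{-i}/2,\qquad a_i+c_i\preceq kb^{i-D},\qquad a_i+c_i\le k/2 .
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:var} gives $\gamma\preceq b^{-D}$.
By \eqref{eq:sandwich} and $r\ge[D]$, both $r/K$ and
$\prod_{i\ge2}\varphi(u_i)/\varphi(u_1^i)$ are at least $1-D\gamma$.
Each factor of this product is at most $1$, so each is at least $1-D\gamma$.
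As $\varphi>1$, it follows that
\[
 D\gamma\ge\frac1{\varphi(u_i)}-\frac1{\varphi(u_1^i)}
 \ge\frac{(1-u_1)(u_1^i-u_i)}2\ge0\qquad(i\ge2).
\]
Also $0\le b^{-i}-u_1^i\le i\gamma$. This proves the first sentence, and it
gives $u_i\ge b^{-i}/2$ for $i\le D-N$ if $C$ is large.
By \eqref{eq:rec1} and $d_{i+1}\ge(1-u_1)u_i$,
\[
 (a_i+c_i)(1-u_1)u_i\le k(u_1u_i-u_{i+1})\preceq kb^{-D}.
\]
The implied constants here do not depend on $C$, so the remaining
assertions follow for large $C$.
\end{proof}

Next we describe the spectrum. Put $\Lambda\coloneqq\max\{\sqrt k,k/r\}$, so
that $\Lambda\le k/\sqrt r$.

\begin{lemma}\label{lem:path}
The graph $G$ has a Hamiltonian path $k=x_0,x_1,\ldots,x_D=-r$, and there are
indices $h_+<h_-$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $l\ge h+2$ and $h\le j\le l$, then $\mu(x_h,x_l)\preceq b^{-D}\pi(x_j)$.
\item Each step $x\to x'$ of the \emph{upper chain}
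$x_0\to x_1\to\cdots\to x_{h_+}$ and of the \emph{lower chain}
$x_D\to x_{D-1}\to\cdots\to x_{h_-}$ satisfies
\[
 x'=\bigl(1+O(1/D)\bigr)\frac xb,\qquad P(x,x')\ge\frac15,\qquad
 \frac{m(x')}{m(x)}\ge\frac{|x|}{D\Lambda}>1 .
\]
\item We have $h_+\ge D/2-O(\nu)$ and $h_--h_+=O(\nu)$, and $h_-=D$ if $k\ge r^2$.
The \emph{middle vertices} $x_{h_+},\ldots,x_{h_-}$ are $\preceq\Lambda$.
\end{enumerate}
In particular, $x_1=\theta_1$ and $x_2=\theta_2$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:tree} and~\ref{lem:u}, $\varepsilon\preceq b^{-D}$.
Let $T$ be a Hamiltonian path from $k$ to $-r$, let $e$ be an edge of $G$
outside $T$, and let $f$ be an edge of $T$ on the cycle of $T+e$.
The tree $T+e-f$ is not such a path, since some degree has changed.
Its weight is $\mu(e)/\mu(f)$ times that of $T$.
Each tree arises from at most $(D+1)^4$ triples $(T,e,f)$.
By averaging, there is a $T$ for which the sum of all the ratios
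$\mu(e)/\mu(f)$ is at most $(D+1)^4\varepsilon/(1-\varepsilon)$.
Since $\mu(f)\le\pi(x)$ for either end $x$ of $f$, this $T$ satisfies (i).

Lemma~\ref{lem:var} gives $V(x)\le4\Lambda\max\{\Lambda,|x|\}$.
Call $x\in\Theta$ \emph{large} if $|x|\ge b^N\Lambda$.
For large $x$, Chebyshev's inequality shows that $P(x,\cdot)$ has mass at
least $1/2$ within distance $3|x|/(bD^2)$ of $u_1x$.
This interval does not contain $x$, and by (i) the edges outside $T$ carry
mass $\preceq b^{-D}$. So $x$ has a neighbor $x'$ on $T$ with the first two
properties in (ii). Call it the successor of $x$. Moreover,
\[
 P(x',x)\le\frac{V(x')}{(x-u_1x')^2}\le\frac{4\Lambda}{(1-1/b)^2|x|}
 \le\frac{16\sqrt D\,\Lambda}{|x|}.
\]
As $m(x')/m(x)=P(x,x')/P(x',x)$, the third property holds too.

Start at either end of $T$ and take successors until a vertex that is not
large is reached. The absolute value decreases at each step, so we move
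along $T$ without turning back. This defines the two chains. They are disjoint
because their signs are opposite. If $k\ge r^2$, then $r\le\Lambda$, so $h_-=D$.
In general,
\[
 h_+=\log_b(k/\Lambda)+O(\nu),\qquad
 D-h_-=\max\{0,\log_b(r/\Lambda)\}+O(\nu).
\]
The two main terms add up to $\log_br=D+O(\nu)$, both for $k\ge r^2$ and for
$k\le r^2$. This gives the estimates for the indices.
Since $x_{h_+}$ and $x_{h_-}$ are not large, the iterated successors of a large
middle vertex stay in the middle. They therefore cease to be large after
$O(\nu)$ steps, which proves (iii).
\end{proof}

To use \eqref{eq:abs}, we need an upper bound on $m_1$.

\begin{lemma}\label{lem:rho}
There is a number $\rho\ge1$ such that $k_i\ge\rho k_{i-1}$ for $1\le i\le D-N$ and
$m_1\le\rho\,b^{2D+O(\nu^2)}$. In particular, $\rho\le k/c_{D-N}$.
\end{lemma}

\begin{proof}
Put $W\coloneqq b^N$, and let $t$ be the least index with $u_t<u_{t-1}/W$.
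It exists since $u_D<0$. By Lemma~\ref{lem:u}, $t>D-N$ and
$u_{t-1}\ge u_{D-N}W^{-N}\ge b^{-D-O(\nu^2)}$.

We claim that $t=D$ or $k_{t+1}\le W^2k_t$. Suppose not.
Then $c_i<k/W^2$ for $i\le t+1$. Since $d_{t-1}\le Wu_{t-1}$ and
$d_t\ge(1-1/W)u_{t-1}$, equation \eqref{eq:rec2} gives
$b_t\le b_{t-1}\le k-\theta_1+2k/W$. Hence $a_{t-1},a_t\ge\theta_1-3k/W$.
On the functions of the distance from a fixed vertex, the adjacency matrix has
the simple eigenvalues $\theta_0,\ldots,\theta_D$. Compress it to the normalized
characteristic vectors of the vertices at distance $t-1$, at distance $t$, and at
distance greater than $t$. The resulting $3\times3$ matrix has diagonal entries
at least $\theta_1-3k/W$ and other entries in $[0,k/W]$.
By interlacing, $\theta_2\ge\theta_1-5k/W$.
But $\theta_1-\theta_2\ge k/(bD)$ by Lemma~\ref{lem:path}.
This contradiction proves the claim.

Put $\rho\coloneqq\max\{1,k_t/k_{t-1}\}$. The ratios $k_i/k_{i-1}$ are
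nonincreasing, and by Lemma~\ref{lem:u} they are at least $1$ for $i\le D-N$.
This gives the first assertion. By the claim,
$n\le(D+1)W^{2N}\rho\max_{i<t}k_i$, while
$n/m_1=\sum_ik_iu_i^2\ge u_{t-1}^2\max_{i<t}k_i$.
The bound on $m_1$ follows.
\end{proof}

We now prove that $\Gamma$ is $Q$-polynomial, treating large and small
valency separately. In each case it suffices to show that $G$ has maximum
degree two, since $G$ is connected and $k$ is a leaf.

\begin{proposition}\label{prop:large}
If $k\ge b^wr$, then $\Gamma$ is $Q$-polynomial with respect to $E_1$, and
$\theta_1$ is an integer.
\end{proposition}

\begin{proof}
Put $\lambda(x)\coloneqq\log m(x)/\log m_1$. By \eqref{eq:abs}, $\lambda$ changes
by at most $1$ along an edge of $G$. It is strictly increasing on the upper
chain, and $\lambda(x_0)=0$. We first show that
\begin{equation}\label{eq:lambda}
 \lambda(x_H)\ge H-O(\nu).
\end{equation}
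Let $g(z)\coloneqq\prod_{j>D-H}(z-u_j)$. Its $H$ roots have absolute value at
most $b^{H-D}$, so
\[
 g(P)(k,x_H)\ge5^{-H}-\bigl((1+b^{H-D})^H-1\bigr)\ge6^{-H}.
\]
By \eqref{eq:P}, $g(u_i)=\sum_yg(P)(k,y)u_i(y)$. Orthogonality now gives
\[
 \frac{36^{-H}n}{m(x_H)}\le\sum_y\frac{g(P)(k,y)^2}{\pi(y)}
 =\sum_ik_i\,g(u_i)^2\le\sum_{i\le D-H}k_i(2b^{-i})^{2H}.
\]
By Lemma~\ref{lem:u}, $k_{i+1}/k_i\ge b^{2H}$ for $i<D-3H$.
So each term on the right is at most $4^Hk_{D-H}\,b^{-2H(D-3H)}$.
Lemma~\ref{lem:rho} gives $k_{D-H}\le n\rho^{N-H}$, and hence
\[
 m(x_H)\ge\rho^{H-N}\,b^{2DH-O(H^2)}.
\]
Comparing this with the bound on $m_1$, and using $H(H+\nu^2)=o(D)$, we obtain
\eqref{eq:lambda}.

It follows that $\lambda\ge H-O(\nu)$ on the $O(\nu)$ middle vertices.
Now let $y=x_h$ with $h>h_-$. Then $k<r^2$, so $m_1\le b^{5D}$ by
Lemma~\ref{lem:rho}. We have $|y|\le kb^{-w}$, and by Lemma~\ref{lem:path} all but
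$O(w)$ eigenvalues $z$ satisfy $|z|\le kb^{-w}$.
Thus every factor in \eqref{eq:mult} is at least $b^{-O(\nu)}$, and all but $O(w)$
of them are at least $b^{w-O(\nu)}$. Hence $m(y)\ge b^{wD/2}$ and
$\lambda(y)\ge w/10$. Altogether,
\begin{equation}\label{eq:far}
 \lambda(x_h)>H/2+1\qquad(h\ge h_+).
\end{equation}
So $\theta_1$ is the only eigenvalue of multiplicity $m_1$. Since algebraically
conjugate eigenvalues have equal multiplicities, $\theta_1$ is an integer.

By \eqref{eq:lambda}, only $O(\nu)$ of the first $H$ steps of the upper chain
increase $\lambda$ by $1/2$ or less. Among the first $H/2$ steps there are
therefore $16$ consecutive ones that each increase it by more than $1/2$.
This gives $13$ vertices $x_h$ with two such steps on either side, and each has
$\lambda(x_h)\le H/2$. By \eqref{eq:abs} and \eqref{eq:far}, the only neighbors in
$G$ of such a vertex are $x_{h-1}$ and $x_{h+1}$.

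Finally, consider
\[
 \det\Bigl(\sum_yP(x,y)(y-x)^{i+j+2}\Bigr)_{0\le i,j\le2}\qquad(x\in\Theta).
\]
This Gram determinant vanishes exactly when $x$ has at most two neighbors in $G$.
It is a polynomial in $x$ of degree at most $12$, and we have found $13$ zeros.
So it vanishes on all of $\Theta$.
\end{proof}

\begin{proposition}\label{prop:small}
If $k<b^wr$, then $\Gamma$ is $Q$-polynomial with respect to $E_1$, and $d_3=d_2/b$.
\end{proposition}

\begin{proof}
Here $\Lambda=\sqrt k$ and $k=b^{D+O(w)}$. By Lemma~\ref{lem:u},
\begin{equation}\label{eq:small}
 a_i+c_i\preceq b^{w+i}\qquad(i\le4w+2).
\end{equation}

\emph{Step 1: $\cQ(p_i)\le kb^{O(w^2)-D}$ for $i\le4w$.}
By \eqref{eq:small}, the rows $0,\ldots,4w+1$ of $X$ have sums at most
$\zeta$, where $\zeta=b^{O(w)}\sqrt k$. So the zeros of $p_i$ lie in $[-\zeta,\zeta]$,
and for every $z\in\Theta$,
\[
 \pi(z)z^{2i+2}\le\|X^{i+1}p_0\|^2\le\zeta^{2i+2},\qquad\text{whence}\qquad
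 \pi(z)(|z|+\zeta)^{2i+2}\le(2\zeta)^{2i+2}.
\]
The leading coefficient of $p_i$ is at most $(2/k)^{i/2}$.
In \eqref{eq:Qdef} with $f=p_i$, choose $g$ so that the summands vanish on the
edges of the path $x_0,\ldots,x_D$. For any other edge $x_hx_l$, the expression
being squared is, up to sign, the sum of $p_i(x)y-xp_i(y)$ around the cycle
$x_h,\ldots,x_l,x_h$. If $z$ has the largest absolute value on this cycle, then
the sum is $\preceq(2/k)^{i/2}(|z|+\zeta)^{i+1}$.
By Lemma~\ref{lem:path}(i), the edge contributes
$\preceq b^{-D}(2/k)^i(2\zeta)^{2i+2}$. Summing over the edges completes Step~1.

\emph{Step 2: there is an integer $q\ge2$ with $q-b\preceq b^{-3w}$ such that}
\begin{equation}\label{eq:window}
 c_i=[i]_q,\qquad a_i=a_1[i]_q\qquad(0\le i\le w).
\end{equation}
By Lemma~\ref{lem:u}, $s_j-[j]_{1/b}\preceq b^{-D}$.
If every $s_j$ is replaced by $[j]_{1/b}$, the coefficients in Lemma~\ref{lem:Q} become
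\begin{equation}\label{eq:phi}
\begin{aligned}
 \phi_{i-1}(i,i)&=-s_2b^{1-i},&\qquad
 \phi_{i+1}(i,i)&=s_2b^{1-i}\tfrac{[i-1]}{[i+1]},\\
 \phi_i(i,i+1)&=-b^{-i},&
 \phi_{i+1}(i,i+1)&=b^{-i}\tfrac{[i-1]}{[i+1]}.
\end{aligned}
\end{equation}
Put
\[
 \alpha_i\coloneqq\frac{c_i-[i]}{[i][i-1]},\qquad
 \alpha_i'\coloneqq\frac{a_i-a_1[i]}{[i][i-1]}.
\]
For $2\le i<4w$, Lemma~\ref{lem:Q} and \eqref{eq:small} give, with errors at most
$b^{O(w)-D}$,
\begin{align*}
 \frac{b^{i-1}\cQ(p_i)}{s_2k}
 &\approx b^{i-1}-c_i+\tfrac{[i-1]}{[i+1]}c_{i+1}
 =[i][i-1](\alpha_{i+1}-\alpha_i),\\
 \frac{b^i\cQ(p_i,p_{i+1})}{X_{i,i+1}}
 &\approx a_1b^{i-1}-a_i+\tfrac{[i-1]}{[i+1]}a_{i+1}
 =[i][i-1](\alpha'_{i+1}-\alpha'_i).
\end{align*}
By Step~1, the Cauchy--Schwarz inequality and $X_{i,i+1}\ge\sqrt{k/2}$, both left
sides have absolute value at most $b^{O(w^2)-D/2}$.
By \eqref{eq:small}, $\alpha_{4w},\alpha'_{4w}\preceq b^{-3w}$.
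Summing the differences, we get $\alpha_i,\alpha_i'\preceq b^{-3w}$ for $2\le i\le4w$.

Put $q\coloneqq c_2-1$. Then $q-b=(b+1)\alpha_2\preceq b^{-3w}$, so $q\ge2$.
For $i\le w$, the integers $c_i-[i]_q$ and $a_i-a_1[i]_q$ are $\preceq b^{-w}$.
Hence they vanish.

\emph{Step 3: an initial segment of $(u_i)$ satisfies a short linear recurrence.}
Lemma~\ref{lem:rho} gives $m_1\le b^{4D}$.
Both $k/\Lambda$ and $r/\Lambda$ are at least $b^{D/2-O(w)}$.
So each of the first $\lfloor D/4\rfloor$ steps of either chain multiplies the
multiplicity by at least $b^{D/5}$, and the later steps increase it further.

Let $h\le D/100$. By \eqref{eq:abs}, a neighbor of $x_h$ has multiplicity within a
factor $m_1$ of $m(x_h)$, and at most $m_1^{h+1}<b^{\lfloor D/4\rfloor D/5}$.
Thus $x_h$ has only $O(1)$ neighbors in the two chains.
Allowing for the middle vertices, the row $P(x_h,\cdot)$ has at most $\Delta$ nonzero
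entries, where $\Delta=O(\nu)$ is an integer independent of $h$. Therefore the matrix
\[
 \Bigl(\sum_yP(x,y)y^{i+j}\Bigr)_{0\le i\le4\Delta,\ 0\le j\le\Delta}
\]
has rank at most $\Delta$ when $x=x_h$. Its maximal minors are polynomials in $x$ of
degree $O(\Delta^2)=o(D)$, so they vanish identically.
Their coefficients of highest possible degree are the maximal minors of $(u_{i+j})$.
The columns of $(u_{i+j})$ are thus linearly dependent. As $u_i>0$ in this range, we obtain
\begin{equation}\label{eq:exp}
 u_i=\sum_{\xi\in\Omega}f_\xi(i)\,\xi^i\qquad(\Delta\le i\le4\Delta).
\end{equation}
Here $\Omega$ is a nonempty set of nonzero complex numbers, and the $f_\xi$ are nonzero
polynomials with $\sum_\xi(1+\deg f_\xi)\le\Delta$.

\emph{Step 4: $b=q$.}
Put $\ell\coloneqq a_1+1$ and $\omega(\xi)\coloneqq(1-\xi)(\ell+1/\xi)$, and let $S$ be
the shift $u_i\mapsto u_{i+1}$. By \eqref{eq:window}, the recurrence \eqref{eq:rec} reads
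\[
 q^i\,\omega(S)u_i=\omega(S)u_i-(q-1)(kS-\theta_1)u_i\qquad(1\le i\le w).
\]
Substitute \eqref{eq:exp}. The difference of the two sides is an exponential polynomial
of order at most $2\Delta$ that vanishes for $\Delta<i<4\Delta$, so it is identically zero.
Choose $\xi\in\Omega$ with $\xi/q\notin\Omega$, and let $l<\Delta$ be least with
$q^{l+1}\xi\notin\Omega$. The leading terms with bases $q^{l+1}\xi$ and $\xi$ give
\[
 \omega(q^l\xi)=0,\qquad\omega(\xi)=(q-1)(k\xi-\theta_1).
\]
By the first equation, $\xi=q^{-l}$ or $\xi=-q^{-l}/\ell$, so $|\omega(\xi)|\le b^{O(w)}$.
By the second, $|\xi-u_1|\le b^{O(w)-D}$, so $\xi-1/q\preceq b^{-3w}$.
This forces $\xi=1/q$. The second equation now becomes $q\theta_1=k-\ell-q=b_1-q$,
which says that $b=q$.

\emph{Step 5: conclusion.}
We now have $c_2=[2]$, $c_3=[3]$, $a_2=a_1(b+1)$, $b_1=k-\ell$ and $b_2=k-\ell(b+1)$.
Since $bu_2=u_1-\gamma$, equation \eqref{eq:rec2} gives
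\[
 b_2d_3/d_2=c_2+k(u_1-\gamma)=\theta_1+1-\ell=b_2/b .
\]
So $d_3=d_2/b$, and \eqref{eq:phi} is exact for $i=2$. By Lemma~\ref{lem:Q},
\[
 \cQ(p_2)=\frac{(b+1)k}b+\frac{a_1a_2}b-\frac{a_2^2}{b(b+1)}
 -\frac{(b+1)^2b_1}{b^2}+\frac{(b+1)b_2}{b^2}=0 .
\]
Let $g$ be the cubic minimizer. For each $x\in\Theta$, the cubic
$y\mapsto p_2(x)y-xp_2(y)-g(x)+g(y)$ vanishes at $x$ and at every neighbor of $x$.
So $x$ has at most two neighbors.
\end{proof}

It remains to exclude the $Q$-polynomial graphs that do not have classical parameters.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Classical parameters with base $b$ give $r=[D]$. So it suffices to derive such parameters
from our standing assumptions. By Propositions~\ref{prop:large} and~\ref{prop:small},
$G$ is a path. Hence $\cQ=0$, and $r=K$ by the equality case of \eqref{eq:HHL}.
Let $\kappa=(d_1+d_3)/d_2$ be as in Lemma~\ref{lem:known}.
If $\kappa=b+1/b$, then $d_i=b^{1-i}d_1$ for all $i$, and we are done.

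Suppose that $\kappa\ne b+1/b$. By Proposition~\ref{prop:small}, $k\ge b^wr$, so
$\theta_1$ is an integer. Thus $b$, $\kappa$ and $K$ are rational, and $r$ is an integer.
Lemma~\ref{lem:u} gives $\kappa-b-1/b\preceq b^{-D}$.
So $\kappa=q+1/q$ for a real $q>1$ with $q-b\preceq b^{-D}$, and $d_i=C_1q^{-i}+C_2q^i$
for some constants $C_1,C_2$. From
\[
 C_2q^{D-1}(q-1/q)=d_D-d_{D-1}/q\preceq b^{-D}
\]
we get $C_2\preceq b^{-2D}$, and then $1/C_1\preceq1$. With $\sigma\coloneqq-C_2/C_1$, we have
\[
 d_i=C_1q^{-i}(1-\sigma q^{2i}),\qquad b=q\,\frac{1-\sigma q^2}{1-\sigma q^4}.
\]
Consequently
\begin{equation}\label{eq:tiny}
 0\ne\sigma\preceq b^{-2D},\qquad0\ne\kappa-b-1/b\preceq b^{-2D}.
\end{equation}

\emph{Case 1: $m_1<k$.}
We first argue as in \cite[Theorem~4.4.4]{BCN}. Let $A'$ be the adjacency matrix of a local
graph. The corresponding principal submatrix of $(n/m_1)E_1$ is $d_2((b+1)I+A')+u_2J$, and it
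is singular. Its eigenvalue on the all-ones vector is $ku_1^2>0$, so $-b-1$ is an eigenvalue
of $A'$. Being rational, $b$ is an integer.

Next, $(s_{i-1}-1)(s_{i+1}-1)=s_i(s_i-s_2)$ for $2\le i<D$. This is trivial for $i=2$, and
for $i\ge3$ it follows from $\cQ(p_{i-1},p_{i+1})=0$.
For $\eta_i\coloneqq1/b-(s_{i-1}-1)/s_i$ it says that $\eta_i=\eta_{i+1}s_{i+1}/(s_{i+1}-1)$.
As $\eta_2=1/b$, the product $K=\prod_{i\ge2}s_i/(s_i-1)$ telescopes to $(b+1)/(b\eta_D)$.
So $r=K$ becomes
\[
 (r-b-1)\,bs_D-rb\cdot bs_{D-1}+rb^2=0 .
\]
The numbers $bd_i/d_1$ are $b,\,1,\,\kappa-b,\ldots$ and satisfy the recurrence of
Lemma~\ref{lem:known}. Hence, for $i\ge3$, $bs_i$ is a monic polynomial of degree $i-2$ in
$\kappa$ with integer coefficients. So the rational number $\kappa$ is a root of an integer
polynomial with leading coefficient $r-b-1>0$, and its denominator is less than $r$.
Therefore $|\kappa-b-1/b|\ge1/(br)$, contrary to \eqref{eq:tiny}.

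\emph{Case 2: $m_1\ge k$.}
By \eqref{eq:P},
\[
 u_i^2=P(\theta_1,k)+P(\theta_1,\theta_1)u_i+P(\theta_1,\theta_2)u_i(\theta_2).
\]
Together with \eqref{eq:rec}, this shows that $c_iu_{i-1}^2+a_iu_i^2+b_iu_{i+1}^2=U(u_i)$ for a
fixed quadratic polynomial $U$. Hence
\[
 c_id_i(d_i+d_{i+1})=U(u_i)-\theta_1u_i(u_i+u_{i+1})+ku_iu_{i+1}\qquad(0\le i<D),
\]
where $d_0\coloneqq C_1+C_2$. Since $u_i$ is a fixed linear combination of $1$, $q^i$ and
$q^{-i}$, we obtain
\[
 c_i=R(q^i)\quad(0\le i<D),\qquad
 R(z)=\frac{F(z)}{(1-\sigma z^2)(1-\sigma qz^2)},
\]
for a polynomial $F$ of degree at most four. By \eqref{eq:tiny}, $F(q^i)\preceq c_i$.

As $F(1)=0$, we may write
\[
 F(z)=(z-1)\Bigl(\frac{F(q)}{q-1}+(z-q)F_2(z)\Bigr),\qquad\deg F_2\le2,\quad F(q)\preceq1 .
\]
Lemma~\ref{lem:rho} and $m_1\ge k$ give $c_{D-N}\le b^{2D+O(\nu^2)}$.
So $|F_2|\le b^{O(\nu^2)}$ at the three points $q^{D-N-j}$, $j=0,1,2$.
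By Lagrange interpolation, a bound of the same form holds on $[0,q^{D-N}]$.
Thus, for $0\le i\le29$,
\[
 |F(q^i)|\le b^{O(\nu^2)},\qquad|c_i-F(q^i)|\le b^{O(\nu^2)-2D}.
\]
The matrix $(F(q^{i+j}))_{0\le i\le24,\,0\le j\le5}$ has rank at most five.
So the maximal minors of $(c_{i+j})$ are integers of absolute value less than $1$, and they vanish.
Hence there are $\psi_0,\ldots,\psi_5$, not all zero, with
\[
 \sum_{j=0}^5\psi_jR(q^jz)=0\qquad(z=1,q,\ldots,q^{24}).
\]
The left side is a rational function whose numerator has degree at most $24$, so it is
identically zero.

Now $R$ is not constant, because $c_0\ne c_1$. Its denominator has degree four, because
$\sigma\ne0$. So $R$ has a finite pole. Let $z_0\ne0$ be a pole of least absolute value, and let
$j$ be largest with $\psi_j\ne0$. Then exactly one term of the sum has a pole at $z_0/q^j$.
This contradiction completes the proof.
\end{proof}

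We now drop the standing assumptions. The last proof applies the Cauchy--Schwarz inequality
in the representation of a local graph, a technique familiar from \cite{JKT,Ter}.

\begin{proof}[Proof of Theorem~\ref{thm:tau}]
Put $B\coloneqq\max\{1,b\}$. Since $\tau_i\le r$, we may assume $r\ge20\,iB^{2i-1}$.
Represent the vertices by unit vectors with $\langle\hat v,\hat y\rangle=u_{\dist(v,y)}$.
The triangle inequality gives $s_j\le j^2$.

Fix vertices $v,y$ at distance $j\ge1$, and let $A'$ be the adjacency matrix of the local graph
at $y$. For each neighbor $z$ of $y$ put
\[
 \xi_z\coloneqq\langle\hat z-u_1\hat y,\ \hat v-u_j\hat y\rangle=u_{\dist(v,z)}-u_1u_j .
\]
These numbers sum to zero by \eqref{eq:rec}. The Gram matrix of the vectors $\hat z-u_1\hat y$ is
$d_2((b+1)I+A')+(u_2-u_1^2)J$. So every vector $\omega$ with coordinate sum zero satisfies
\begin{equation}\label{eq:CS}
 (\omega^{\mathsf T}\xi)^2\le d_2(1-u_j^2)\,\omega^{\mathsf T}\bigl((b+1)I+A'\bigr)\omega .
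\end{equation}
Taking $\omega=\xi$ and using Lemma~\ref{lem:var}, we get
$\|\xi\|^2\le d_2k\gamma\le k(1-u_2)/r$.

Suppose that $j<D$ and $u_j>0$. Each $\xi_z$ either equals $-(u_1u_j-u_{j+1})$ or is at least
$(1-u_1)u_j$. Summing the inequalities
$(\xi_z+u_1u_j-u_{j+1})(\xi_z-(1-u_1)u_j)\ge0$ gives
$\|\xi\|^2\ge k(1-u_1)u_j(u_1u_j-u_{j+1})$. Hence
\[
 u_{j+1}\ge u_1u_j-\frac4{ru_j},
\]
and this is also true for $j=0$. We have $B^ju_j\le1$ and $Bu_1\ge1-\gamma\ge1-2B/r$.
So if $j<i$ and $B^ju_j\ge1/2$, then
\[
 B^{j+1}u_{j+1}\ge B^ju_j-\frac{10B^{2j+1}}r\ge B^ju_j-\frac1{2i}.
\]
By induction, $u_i\ge B^{-i}/2$.

Now take $j=i$. The $r$ cliques of the family through $y$ partition its neighbors into sets of size
$\ell=k/r$. A vertex at distance one from a Delsarte clique has a constant number $\psi\ge1$ of
neighbors in it \cite[Proposition~4.4.6]{BCN}. Let $\omega$ be the characteristic vector of the
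union of the $\tau_i$ sets that contain a vertex at distance $i-1$ from $v$, minus its mean.
Then $A'\omega=(\ell-\psi)\omega$ and $\|\omega\|^2\le\tau_i\ell$.
Every vertex of this union is within distance $i$ of $v$, so
$\omega^{\mathsf T}\xi\ge\tau_i\ell(1-u_1)u_i$.
Since $d_2(b+\ell)\le(1-u_2)\ell$, inequality \eqref{eq:CS} yields
\[
 \tau_i\le\frac{(1-u_2)(1-u_i^2)}{(1-u_1)^2u_i^2}\le\frac{2s_2s_i}{u_i^2}\le32\,i^2B^{2i}.\qedhere
\]
\end{proof}

\section{Sharpness and necessity of the hypotheses}

The first two examples show that neither hypothesis of Theorem~\ref{thm:main} can be removed.
The third concerns the constant in Theorem~\ref{thm:all}.

\begin{example}[Diameter three]
As computed in \cite[Example~4.1]{HHL}, the incidence graph of a projective plane of order $q$
has $b=q/(\sqrt q+1)$ and $-\theta_3=q+1=b^2+2b+o(1)$. Thus $-\theta_3-[3]=b-1+o(1)$.
So $D_0\ge4$, and for $D=3$ the additive term in Theorem~\ref{thm:all} has the right order of magnitude.
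\end{example}

\begin{example}[Folded cubes]
The folded $2D$-cube has diameter $D$, $b_1=2D-1$ and eigenvalues $2D-4j$ for $0\le j\le D$.
Hence $b=1+2/(2D-3)$ and $[D]=(\mathrm e-1+o(1))D$, whereas $-\theta_D=2D$.
So the condition $b\ge1+D^{-1/4}$ cannot be weakened to $b\ge1+D^{-1}$.
\end{example}

\begin{example}[Even cycles]
The cycle of length $2D$ has $-\theta_D=2$ and $b=1/(1+2\cos(\pi/D))$, so $[D]\to3/2$ as $D\to\infty$.
The factor $3$ in Theorem~\ref{thm:all} therefore cannot be replaced by any number below $4/3$.
\end{example}

\end{document}
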